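\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage,hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}{Example}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Pp}{\mathbb{P}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\tmix}{\mathrm{t}_{\mathrm{mix}}}
\newcommand{\dtv}{\mathrm{d}_{\mathrm{TV}}}
\newcommand{\eps}{\epsilon}

\begin{document}

\title{Cutoff for the mean-field Zero-Range process\\ with arbitrary unbounded monotone rates}
\author{Claude}
\date{Autonomous unpublished manuscript}
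\maketitle

\begin{abstract}
We prove that the mean-field Zero-Range process at bounded density exhibits cutoff for every non-decreasing unbounded rate function $r$. Tran had shown this when $r$ grows at most linearly and the time $R(m)$ needed to empty a site holding all $m$ particles is much larger than $\log n$, where $n$ is the number of sites. We remove both conditions. If the density has a positive limit and $R(k)/\log k$ converges in $[0,\infty]$, we show that cutoff occurs at time $\max\{R(m),\frac{\log n}{2\lambda}\}$, where $\lambda$ is the spectral gap of an explicit birth-and-death chain. Under the same conditions, we find the mixing time from every initial state that is not almost flat. Finally, the Poincar\'e constant converges to $\lambda$. The proof rests on $\ell^1$ and $\ell^2$ estimates for the conditional law of a tagged particle.
\end{abstract}

\tableofcontents

\section{Introduction}

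\subsection{Model}
Place $m$ identical particles on the sites $[n]=\{1,\dots,n\}$, and fix $r:\{1,2,\dots\}\to(0,\infty)$, extended by $r(0)=0$. In the mean-field Zero-Range process, a site of height $k$, meaning one that holds $k$ particles, sends a particle at rate $r(k)$ to a uniformly chosen site. This defines a Markov chain $X$ on $\Omega_m=\{x\in\Z_+^n:\sum_ix_i=m\}$, with generator and reversible law
\[
\cL f(x)=\frac1n\sum_{i,j\in[n]}r(x_i)\big(f(x-\delta_i+\delta_j)-f(x)\big),
\qquad
\pi(x)=\pi_m(x)\propto\prod_{i=1}^n\prod_{k=1}^{x_i}\frac1{r(k)}.
\]
We write $(P_t)$ for its semigroup and $P_x^t$ for the law of $X(t)$ when $X(0)=x$. We study the mixing times
\[
\tmix(x;\eps)=\min\{t\ge0:\dtv(P_x^t,\pi)\le\eps\},\qquad \tmix(\eps)=\max_{x}\tmix(x;\eps),
\]
and the Poincar\'e constant $\lambda_*$, the smallest non-zero eigenvalue of $-\cL$. There is \emph{cutoff} if $\tmix(\eps)/\tmix(1-\eps)\to1$ for all $\eps\in(0,1)$ as the system grows. Throughout,
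\[
R(k)=\sum_{l=1}^k\frac1{r(l)},\qquad R(0)=0 .
\]

\paragraph{Previous works.}
Cutoff at a time of order $n$ was proved by Merle and Salez \cite{MS} for constant rates, and by Hermon and Salez \cite{HS20} for bounded non-decreasing rates. The closest work to ours is that of Tran \cite{Tran}. For $r$ non-decreasing and unbounded with $r(k)=O(k)$, and $m=O(n)$, he proves that
\begin{equation}\label{eq:tran}
(1-o(1))R(\|x\|_\infty)\le\tmix(x;\eps)\le(1+o(1))R(\|x\|_\infty)+O(\log n),
\end{equation}
where the lower bound assumes $\|x\|_\infty\to\infty$. He also proves that $\lambda_*=\Theta(1)$. The bounds \eqref{eq:tran} give cutoff when $R(m)\gg\log n$, a condition that fails for instance when $r(k)=\Theta(k)$. For rates whose increments are bounded away from $0$ and $\infty$, dimension-free Poincar\'e and modified log-Sobolev inequalities are known \cite{Cap,HS21}, but they do not determine the mixing time to first order.

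More recently, Pedrotti and Salez \cite{PS} bounded the width of the mixing window of any Markov process in terms of the Poincar\'e constants of the laws $P_x^t$. We know of no estimate on these constants for our class of rates, but we borrow one step of their argument. For the exclusion process, Hermon, Kozma and Salez \cite{HKS} proved cutoff in many geometries, at half the relaxation time multiplied by the logarithm of the volume. The term $\frac{\log n}{2\lambda}$ below has the same form.

\subsection{Main results}
The function $r$ is fixed, and our only standing assumption on it is that
\[
r\text{ is non-decreasing and }r(k)\to\infty .
\]
In particular $R(k)=o(k)$. The number $m$ and the initial state $x$ depend implicitly on $n$, and for some constant $\bar\rho$,
\begin{equation}\label{eq:bounded}
m\to\infty,\qquad m\le\bar\rho n .
\end{equation}

\begin{theorem}[Cutoff]\label{th:cutoff}
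For fixed $\eps\in(0,1/2)$ and any initial state $x$,
\begin{equation}\label{eq:window}
\tmix(x;\eps)-\tmix(x;1-\eps)=o\big(R(\|x\|_\infty)+\log m\big).
\end{equation}
Moreover, $\tmix(\eps)=\Theta(R(m)+\log m)$ for each fixed $\eps\in(0,1)$. Hence there is always cutoff.
\end{theorem}

To locate the cutoff, we assume that
\begin{equation}\label{eq:positive}
m/n\to\rho\in(0,\infty).
\end{equation}
Let $\nu(k)\propto z^k/(r(1)\cdots r(k))$, where $z>0$ is chosen so that the probability measure $\nu$ on $\Z_+$ has mean $\rho$. It is reversible for the birth-and-death chain $Z$ with generator
\[
\cQ f(k)=z\big(f(k+1)-f(k)\big)+r(k)\big(f(k-1)-f(k)\big).
\]
Let $\lambda=\lambda(r,\rho)>0$ be the spectral gap of $\cQ$. Let $k_*$ be a median of $x_1,\dots,x_n$, and set
\[
T(x)=\frac1{2\lambda}\log\sum_{i=1}^ne^{2\lambda R(x_i)},\qquad
T^-(x)=\frac1{2\lambda}\log\sum_{i:\,x_i\ne k_*}e^{2\lambda R(x_i)},
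\]
with $T^-(x)=0$ if the last sum is empty. Since $k_*\le2\bar\rho$,
\begin{equation}\label{eq:TT}
T(x)=\max\Big\{T^-(x),\frac{\log n}{2\lambda}\Big\}+O(1).
\end{equation}
We will use the regularity condition
\begin{equation}\label{eq:regular}
\beta:=\lim_{k\to\infty}\frac{R(k)}{\log k}\quad\text{exists in }[0,\infty],
\end{equation}
which holds as soon as $r(k)/k$ has a limit in $[0,\infty]$.

\begin{theorem}[Mixing time]\label{th:time}
Assume \eqref{eq:positive}, and assume either \eqref{eq:regular} or $\|x\|_\infty=n^{o(1)}$. Then for fixed $\eps\in(0,1)$,
\[
T^-(x)-o(T(x))\le\tmix(x;\eps)\le T(x)+o(T(x)).
\]
In particular, $\tmix(x;\eps)\sim T(x)$ whenever $T^-(x)\ge(1-o(1))\frac{\log n}{2\lambda}$. This is the case if $n^{1-o(1)}$ coordinates of $x$ differ from the median.
\end{theorem}

\begin{corollary}[Location of the cutoff]\label{co:location}
Under \eqref{eq:positive} and \eqref{eq:regular}, for fixed $\eps\in(0,1)$,
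\[
\tmix(\eps)\sim\max\Big\{R(m),\frac{\log n}{2\lambda}\Big\}.
\]
\end{corollary}

\begin{example}
If $r(k)\sim ck$, cutoff occurs at time $\max\{\frac1c,\frac1{2\lambda}\}\log n$. If $r(k)=k^\alpha$ with $\alpha>1$, it occurs at time $\frac{\log n}{2\lambda}$. For $0<\alpha<1$ we recover the time $\frac{m^{1-\alpha}}{1-\alpha}$ found in \cite{Tran}.
\end{example}

\begin{example}[Corollary \ref{co:location} fails without \eqref{eq:regular}]
Let $r=r_p$ on $(k_{p-1},k_p]$, with $k_0=0$ and $r_1=1$. Given $r_p$, choose $k_p$ very large and put $r_{p+1}=n_p=\lceil e^{k_p/r_p}\rceil$. If $k_p$ grows fast enough, then $r$ is non-decreasing, $k_p=n_p^{o(1)}$ and $R(n_p)\sim R(k_p)\sim\log n_p$. Take $m=n=n_p$, and start with $\lfloor n/k_p\rfloor$ sites of height $k_p$. Theorem \ref{th:time} gives $\tmix(x;\eps)\sim R(m)+\frac{\log n}{2\lambda}$, and both terms are of order $\log n$.
\end{example}

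\begin{theorem}[Poincar\'e constant]\label{th:gap}
Under \eqref{eq:positive}, $\lambda_*\to\lambda$.
\end{theorem}

When \eqref{eq:regular} fails or $m/n\to0$, Theorem \ref{th:cutoff} gives cutoff, but we do not obtain its location in general. We also leave open the constant in the mixing time from almost flat states, and the true order of the window.

\paragraph{Heuristics.}
Site $i$ needs a time $R(x_i)$ to come down to a bounded height. From then on it behaves like the chain $Z$, so its law at time $t$ is at distance about $e^{-\lambda(t-R(x_i))}$ from $\nu$. Independent biases become undetectable when the sum of their squares is small, and this happens at time $T(x)$. Path coupling adds up the biases rather than their squares, and thus loses a factor $2$. We recover this factor from an $\ell^2$ contraction property of the tagged particle.

\section{Preliminaries}

The letters $c,C$ denote positive constants that may change from line to line. They depend on $r$, on $\bar\rho$ and on fixed parameters, but not on the small parameter called $\delta$. All statements are for $n$ large. A quantity is \emph{negligible} if it is $O(m^{-A})$ for every $A$. An event holds \emph{with overwhelming probability} (w.o.p.) if its complement has negligible probability.

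A configuration $x=x^{(n)}$ is \emph{low} if $\|x\|_\infty=o(\log m)$. An estimate valid for every low sequence holds uniformly on $\{\|x\|_\infty\le h\}$ for any given $h=o(\log m)$, as one sees by taking the worst sequence. All our estimates also apply with $m-1$ particles.

To go from $x$ to $x'$, we always move particles one at a time, from sites where $x_i>x_i'$ to sites where $x_i<x_i'$. Such a \emph{path} has at most $m$ steps, uses site $i$ exactly $|x_i-x_i'|$ times, and is low if $x$ and $x'$ are.

\subsection{The mean-field jump rate}
Let $(\cF_t)$ be the natural filtration, and let $\zeta(t)=\frac1n\sum_ir(X_i(t))$. Let $J(t)$ be the number of jumps up to time $t$, including those from a site to itself. Its intensity is $n\zeta$. Without a growth condition on $r$, the process $\zeta$ is not bounded, but its time integral is well controlled.

\begin{lemma}[Number of jumps]\label{lm:jumps}
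For all $x$ and $t$, $\ \E_x\exp\big(cJ(t)+cn\int_0^t\zeta\big)\le e^{Cm(1+t)}$.
\end{lemma}
\begin{proof}
Let $\Psi_K(x)=\sum_i(x_i-K)_+\in[0,m]$, and take $K=K_0:=\lceil4\bar\rho\rceil$. At least $3n/4$ sites have height less than $K_0$. Jumps from sites of height at most $K_0$ have total rate at most $r(K_0)m$, and raise $\Psi_{K_0}$ by at most $1$. The other jumps never raise $\Psi_{K_0}$, and lower it by $1$ with probability at least $3/4$. Hence
\[
\cL2^{\Psi_{K_0}}\le\big(2r(K_0)m-\tfrac38n\zeta\big)2^{\Psi_{K_0}} .
\]
The associated supermartingale gives $\E_x\exp(\frac38n\int_0^t\zeta)\le2^me^{2r(K_0)mt}$. We also have $\E_x\exp(aJ(t)-(e^a-1)n\int_0^t\zeta)\le1$ for all $a$. The claim follows by Cauchy--Schwarz.
\end{proof}

By Jensen's inequality, for each fixed $a>0$,
\begin{equation}\label{eq:expzeta}
\E_x e^{a\int_0^t\zeta}\le e^{Ca(1+t)} .
\end{equation}
Let $\cJ_t$ be the event that $J(k+1)-J(k)\le\kappa n$ and $\int_k^{k+1}\zeta\le\kappa$ for all integers $0\le k<t$. We fix the integer $\kappa$ so large that
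\[
\Pp_x(\cJ_t^c)\le(1+t)e^{-n}.
\]

\begin{lemma}[Forbidding transitions]\label{lm:force}
Declare some transitions forbidden. Suppose that, until one of them occurs, their total rate is at most $2\zeta+C$. Let $\widetilde\Pp_x$ be the law of the chain from which they are removed. Then for $E\in\cF_t$,
\[
\Pp_x(E,\text{ no forbidden transition up to time }t)\ge e^{-C(1+t)}\,\widetilde\Pp_x(E)^2 .
\]
\end{lemma}
\begin{proof}
On $\cF_t$, the density $d\widetilde\Pp_x/d\Pp_x$ vanishes if a forbidden transition has occurred, and is at most $\exp(Ct+2\int_0^t\zeta)$ otherwise. Apply Cauchy--Schwarz and \eqref{eq:expzeta}.
\end{proof}

\subsection{Dissolution}
This subsection refines the dissolution estimates of \cite{Tran}. For a non-decreasing function $f$ of one coordinate,
\begin{equation}\label{eq:onesite}
\cL f(x_i)\le\zeta\,\big(f(x_i+1)-f(x_i)\big)-\big(1-\tfrac1n\big)r(x_i)\big(f(x_i)-f(x_i-1)\big).
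\end{equation}

\begin{lemma}[Exponential moments]\label{lm:moments}
For fixed $\theta,A>0$,
\[
\E_xe^{\theta X_i(1)}\le e^{\theta x_i-A}+C,\qquad\sup_{t\ge0}\E_xe^{\theta X_i(t)}\le Ce^{\theta x_i}.
\]
\end{lemma}
\begin{proof}
Let $f=e^{2\theta x_i}$. Since $r\to\infty$, \eqref{eq:onesite} gives $\cL f\le(e^{2\theta}\zeta-B)f+C_B$ for every $B>0$. So for $t\le1$,
\[
\E_x\Big[f(X(t))\exp\Big(Bt-e^{2\theta}\int_0^t\zeta\Big)\Big]\le f(x)+C_Be^B .
\]
By Cauchy--Schwarz and \eqref{eq:expzeta}, $\E_xe^{\theta X_i(t)}\le C_\theta e^{-Bt/2}(e^{\theta x_i}+C_B')$, where $C_\theta$ does not depend on $B$. Taking $B$ large gives the first claim. The second follows by iteration.
\end{proof}

\begin{lemma}[Dissolution]\label{lm:dissolution}
There are integers $h\to\infty$ with $h=o(\log m)$ such that the following holds w.o.p., uniformly in $x$. For all $i$ and all $u\le m^2$, we have $X_i(u)\le x_i+h$, and
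\[
X_i(u)>h\quad\Longrightarrow\quad R(X_i(u))+\Big(1-\frac h{\log m}\Big)u\le R(x_i)+h .
\]
\end{lemma}
\begin{proof}
Fix $\eta,\theta>0$. By \eqref{eq:onesite}, there is $K$ such that for $x_i>K$,
\[
\cL e^{\theta x_i}\le e^\theta(\zeta-\kappa)e^{\theta x_i},\qquad
\cL e^{\theta R(x_i)}\le\theta\big(\eta\zeta/\kappa-1+\eta\big)e^{\theta R(x_i)} .
\]
Each inequality provides a non-negative supermartingale during an excursion of $X_i$ above $K$, to which we apply the maximal inequality. We work on $\cJ_{m^2}$, where $\int_u^v\zeta\le\kappa(v-u+2)$.

By the first inequality, a given excursion rises by $\eta\log m$ with probability at most $Cm^{-\theta\eta}$. By the second, an excursion starting at time $0$ satisfies
\[
R(X_i(u))+(1-2\eta)u\le R(x_i)+\eta+\eta\log m
\]
throughout, except with probability $m^{-\theta\eta}$. The expected number of excursions of all sites is at most $m+\E_xJ(m^2)=O(m^3)$, and those starting after time $0$ start at height $K+1$. The claim with $h=\lceil2\eta\log m\rceil$ therefore fails with probability $O(m^{3-\theta\eta})$. As $\eta$ and $\theta$ are arbitrary, a diagonal argument concludes.
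\end{proof}

In particular, a low configuration stays low w.o.p. Taking $u=m^2$ shows that $\|x\|_\infty\le h$ w.o.p.\ under $\pi$. For times $u=O(\log m)$, we multiply $h$ by a constant so that the implication reads
\begin{equation}\label{eq:descent}
X_i(u)>h\quad\Longrightarrow\quad R(X_i(u))+u\le R(x_i)+h .
\end{equation}

Conversely, as observed in \cite{Tran}, site $i$ cannot reach height $k<x_i$ without making a departure from each of the heights $x_i,\dots,k+1$. The time this takes dominates a sum of independent exponential variables with rates $r(x_i),\dots,r(k+1)$. The sum has mean $R(x_i)-R(k)$ and variance at most $R(x_i)/r(1)$. Take $k=\lceil\log m\rceil$, so that $R(k)=o(\log m)$. By Chebyshev's inequality, if $R(x_i)\ge\delta\log m$ for a fixed $\delta>0$, then
\begin{equation}\label{eq:slow}
\Pp_x\big(X_i(u)>\log m\text{ for all }u\le(1-o(1))R(x_i)\big)\to1 .
\end{equation}

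\subsection{Tagged particles}
We use the tagged particle of \cite{HS20,Tran}. Let $Y$ be the process with $m-1$ particles, started from $y$, and let $\Delta(k)=r(k+1)-r(k)\ge0$. Given $Y$, let $I(t)$ jump at rate $\Delta(Y_{I(t)}(t))$ to a uniformly chosen site. Then $Y+\delta_I$ is a Zero-Range process with $m$ particles.

We follow the conditional law of $I$ given $Y$, allowing signed initial conditions. Call $\sigma\in\mathbb R^n$ \emph{balanced} if its coordinates add up to $0$. Let $\sigma_0=\sigma$ and
\[
\frac{d}{dt}\sigma_t(j)=-\Delta(Y_j(t))\sigma_t(j)+\frac{b(t)}n,\qquad b(t)=\sum_k\Delta(Y_k(t))\sigma_t(k).
\]
Then $\sigma_t$ stays balanced, and for $G:\Omega_m\to\mathbb R$,
\begin{equation}\label{eq:tagged}
\sum_j\sigma(j)P_tG(y+\delta_j)=\E_y\sum_j\sigma_t(j)G(Y(t)+\delta_j).
\end{equation}
With $w_j(u,t)=\exp(-\int_u^t\Delta(Y_j))$, the solution is
\begin{equation}\label{eq:duhamel}
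\sigma_t(j)=w_j(0,t)\sigma(j)+\frac1n\int_0^tw_j(u,t)b(u)\,du .
\end{equation}
Under $\Pp_y$, the symbols $\zeta,J,\cJ_t$ refer to $Y$.

\begin{lemma}[Properties of the tagged particle]\label{lm:tagged}
Let $\sigma$ be balanced.
\begin{enumerate}
\item[(i)] Both $\|\sigma_t\|_1$ and $\|\sigma_t\|_2$ are non-increasing.
\item[(ii)] On $\cJ_t$, we have $\int_k^{k+1}|b|\le C\|\sigma_k\|_1$ for all integers $k<t$. Consequently,
\[
|\sigma_t(j)-w_j(0,t)\sigma(j)|\le C(1+t)\|\sigma\|_1/n .
\]
\item[(iii)] For $x\in\Omega_m$, $i\in[n]$ and $F:\Omega_{m-1}\to\mathbb R_+$,
\[
r(x_i)\,\E_{x-\delta_i}\big[w_i(0,t)F(Y(t))\big]\le\E_x\big[r(X_i(t))F(X(t)-\delta_i)\big].
\]
\end{enumerate}
\end{lemma}
\begin{proof}
(i) Markov kernels contract the $\ell^1$ norm. Since $\sigma_t$ is balanced, the term involving $b$ cancels in the derivative of the squared $\ell^2$ norm, which equals $-2\sum_j\Delta(Y_j(t))\sigma_t(j)^2$.

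(ii) At time $k$, at least $3n/4$ sites have height less than $K_0$. At most $n/4$ sites receive more than $4\kappa$ particles during $[k,k+1]$. So $\Delta(Y_j)\le r(K_0+4\kappa)$ on the whole interval for at least half of the sites. Given $Y$, each jump of $I$ is therefore its last one in this interval with probability at least $c$. The expected number of jumps is then at most $1/c$ from any starting site. By linearity this bounds $\int_k^{k+1}|b|$, and \eqref{eq:duhamel} gives the second claim.

(iii) With $z_n=\pi_m(r(x_1))$, the product form of $\pi_m$ gives
\begin{equation}\label{eq:sizebias}
r(y_i+1)\,\pi_m(y+\delta_i)=z_n\,\pi_{m-1}(y).
\end{equation}
The kernel $k_t(y,y')=\E_y[w_i(0,t);Y(t)=y']$ is reversible for $\pi_{m-1}$. Restricting to the event that $I$ does not jump gives $k_t(y',y)\le P_t(y'+\delta_i,y+\delta_i)$. Reversing both kernels and using \eqref{eq:sizebias}, we get
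\[
r(y_i+1)k_t(y,y')\le r(y'_i+1)P_t(y+\delta_i,y'+\delta_i).
\]
Multiply by $F(y')$ and sum over $y'$.
\end{proof}

\subsection{Concentration inequalities}
Let $\Gamma G(x)=\frac1n\sum_{i,j}r(x_i)(G(x-\delta_i+\delta_j)-G(x))^2$. The martingale $u\mapsto P_{t-u}G(X(u))$ has predictable variation $\int\Gamma P_{t-u}G(X(u))\,du$, so
\begin{equation}\label{eq:ito}
\Var_xG(X(t))=\int_0^t\E_x\Gamma P_{t-u}G(X(u))\,du .
\end{equation}

\begin{lemma}[Concentration]\label{lm:conc}
Let $t=O(\log m)$ and let $x$ be arbitrary.
\begin{enumerate}
\item[(i)] If $F$ is $1$-Lipschitz for $\|\cdot\|_1$, so is $P_tF$, and $|F(X(t))-P_tF(x)|\le m^{2/3}$ w.o.p.
\item[(ii)] If $\Lambda\subset[n]$ and $|f_i|\le1$, then $\Var_x\sum_{i\in\Lambda}f_i(X_i(t))\le m^{o(1)}|\Lambda|$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) The Lipschitz bound follows from \eqref{eq:tagged} and Lemma \ref{lm:tagged}(i), along a path. So the martingale has jumps of size at most $2$, and its predictable variation is at most $4n\int_0^t\zeta$, which is $O(m\log m)$ w.o.p. We conclude with the inequality
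\[
\Pp\big(M_t\ge a,\ \langle M\rangle_t\le v\big)\le\exp\Big(-\frac{a^2}{2(aK+v)}\Big),
\]
valid for martingales started at $0$ with jumps at most $K$ \cite{vdG}.

(ii) Let $M^i$ be the martingale associated with $f_i(x_i)$. By \eqref{eq:tagged} with $\sigma=\delta_l-\delta_k$ and Lemma \ref{lm:tagged}(ii), a jump from $k$ to $l$ at time $u$ changes $M^i$ by at most $2\E|\sigma_{t-u}(i)|\le C(1+t)/n$ if $i\notin\{k,l\}$. Separating the terms $i=k$ and $i=l$ from the others, we bound the variance by
\[
3\sum_{i\in\Lambda}\Var_xf_i(X_i(t))+C(1+t)^2\frac{|\Lambda|^2}{n^2}\,\E_xJ(t)\le C(1+t)^3|\Lambda| .\qedhere
\]
\end{proof}

\section{Path coupling at the optimal rate}
The main result of this section is the following.

\begin{proposition}[Contraction]\label{pr:contraction}
There is a constant $\gamma_0>0$ such that for $y$ low, $\sigma$ balanced and $t=O(\log m)$,
\[
\E_y\|\sigma_t\|_1\le m^{o(1)}e^{-\gamma_0t}\|\sigma\|_1 .
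\]
Under \eqref{eq:positive}, one can take $\gamma_0=\lambda$.
\end{proposition}

We first record three consequences. Taking $\sigma=\delta_i-\delta_j$ and using Lemma \ref{lm:tagged}(ii),
\begin{equation}\label{eq:survival}
\E_yw_i(0,t)\le m^{o(1)}\big(e^{-\gamma_0t}+1/m\big).
\end{equation}
Next, as in the path coupling method \cite{BD}, we sum \eqref{eq:tagged} along a path from a low $x$ to a sample from $\pi$, which is low w.o.p. This gives
\begin{equation}\label{eq:crude}
\dtv(P_x^t,\pi)\le m^{1+o(1)}e^{-\gamma_0t}\qquad(x\text{ low},\ t=O(\log m)).
\end{equation}
Finally, \eqref{eq:crude} with $t=C\log m$ shows that Lemma \ref{lm:conc}(ii) also holds under $\pi$ when $|\Lambda|=O(m)$.

\subsection{Contraction at a positive rate}
\begin{proof}[Proof of the first assertion of Proposition \ref{pr:contraction}]
We use the weighted-norm argument of Hairer and Mattingly \cite{HM}.

\emph{Step 1: good configurations.} Let $\Phi(y)=\sum_j(e^{y_j}-1)$. We apply Lemma \ref{lm:moments} to the occupied sites, of which there are at most $m$, and to each empty site from the time of its first arrival. Since $\E J(1)\le Cm$, this yields $\E_y\Phi(Y(1))\le\frac12\Phi(y)+Cm$ for every $y$.

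A low $y$ has $\Phi(y)\le m^{1+o(1)}$. So there is an integer $k_0=o(\log m)$ such that $\E_y\Phi(Y(k))\le Cm$ for all integers $k\ge k_0$. Truncating the heights at $\|y\|_\infty+h$ makes $\Phi$ an $m^{o(1)}$-Lipschitz function, and w.o.p.\ does not change $\Phi(Y(k))$. By Lemma \ref{lm:conc}(i), there is a constant $L$ such that w.o.p.
\begin{equation}\label{eq:good}
\Phi(Y(k))\le Lm\qquad\text{for all integers }k_0\le k=O(\log m).
\end{equation}
Call a configuration \emph{good} if $\Phi\le Lm$. Let $E_k$ be the event that $\cJ_k$ holds, that $\|Y(k_0)\|_\infty\le\|y\|_\infty+h$, and that $Y(k_0),\dots,Y(k)$ are good. Put
\[
V(y,\sigma)=\sum_j|\sigma(j)|e^{y_j},\qquad
\alpha_k=\E_y\big[\|\sigma_k\|_1;E_k\big],\qquad v_k=\E_y\big[V(Y(k),\sigma_k);E_k\big].
\]
Then $\alpha_k\le v_k$, $v_{k_0}\le m^{o(1)}\|\sigma\|_1$, and $\Pp_y(E_k^c)$ is negligible. So it is enough to show that $v_k$ decays exponentially.

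\emph{Step 2: drift.} On $\cJ_1$, Lemma \ref{lm:tagged}(ii) gives $|\sigma_1(j)|\le|\sigma(j)|+C\|\sigma\|_1/n$. A good configuration has $\frac1n\sum_je^{y_j}\le C$. By Lemma \ref{lm:moments}, for every fixed $A$,
\begin{equation}\label{eq:drift}
v_{k+1}\le e^{-A}v_k+C_A\alpha_k .
\end{equation}

\emph{Step 3: coalescence.} Suppose that $y_i,y_j\le K$. We use the scenario of \cite{HS20}. Apply Lemma \ref{lm:force}, forbidding the jumps to $\{i,j\}$. With probability bounded below in terms of $K$, these two sites receive nothing during $[0,1]$ and are empty at time $1/2$. On this event, tagged particles started at $i$ and $j$ both have rate $r(1)$ during $[1/2,1]$ as long as they have not moved. They can thus be coupled to wait until time $1/2$ and then jump together, with probability at least $e^{-r(K+1)}(1-e^{-r(1)/2})$. Hence $\E_y\|\sigma_1\|_1\le2(1-\eta)$ for $\sigma=\delta_i-\delta_j$, with $\eta=\eta(K)>0$.

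Any non-zero balanced $\sigma$ can be written as
\begin{equation}\label{eq:pairs}
\sigma=\frac2{\|\sigma\|_1}\sum_{i,j}\sigma(i)_+\,\sigma(j)_-\,(\delta_i-\delta_j),
\end{equation}
and both $\|\cdot\|_1$ and $V(y,\cdot)$ are additive in this decomposition. The pairs with $y_i\vee y_j>K$ have total weight at most $e^{-K}V(y,\sigma)$. Therefore
\[
\alpha_{k+1}\le(1-\eta)\alpha_k+2\eta e^{-K}v_k .
\]
Take $A=1$ in \eqref{eq:drift}, and choose $K$ with $4C_1e^{-K}\le1/2$. Then $\alpha_k+\frac\eta{2C_1}v_k$ is multiplied at each step by at most $\max\{1-\frac\eta2,e^{-1}+\frac12\}<1$.
\end{proof}

\subsection{Contraction at rate \texorpdfstring{$\lambda$}{lambda}}
For the rest of this section we assume \eqref{eq:positive}. The Dirichlet form of $Z$ satisfies
\[
\cE_\cQ(f,f)=z\sum_k\nu(k)\big(f(k+1)-f(k)\big)^2\ge\tfrac12\nu(rf^2)-z\nu(f^2),
\]
because $z\nu(k)=r(k+1)\nu(k+1)$. Since $r\to\infty$, its domain is compactly embedded in $L^2(\nu)$. So $-\cQ$ has an orthonormal eigenbasis $f_0=1,f_1,\dots$, with eigenvalues $0=\lambda_0<\lambda=\lambda_1\le\lambda_2\le\cdots$. Define
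\[
S_t(k)=\E_k\exp\Big(-\int_0^t\Delta(Z)\Big),\qquad S(t)=\sum_k\nu(k)S_t(k).
\]

\begin{lemma}[The one-site chain]\label{lm:onesite}
We have $-S'\ge\lambda S$ on $(0,\infty)$, $S(t)\le e^{-\lambda t}$, and $S_t(k)\le Ce^{k-\lambda t}$.
\end{lemma}
\begin{proof}
In the monotone coupling of two copies of $Z$, a unit discrepancy disappears at rate $\Delta$. So $S_t(k)=\E_{k+1}Z(t)-\E_kZ(t)$. Writing $\mathrm{id}$ for the identity function on $\Z_+$, we get
\[
zS(t)=\cE_\cQ(e^{t\cQ}\mathrm{id},\mathrm{id})=\sum_{l\ge1}\lambda_le^{-\lambda_lt}\,\nu(f_l\,\mathrm{id})^2 .
\]
This proves the first two claims, and gives $S_t(k)\le e^{-\lambda t}/\nu(k)$. For $K$ large, $e^{Z(t)+\lambda t}$ is a supermartingale until the hitting time $\tau$ of $[0,K]$. By the strong Markov property, $S_t(k)\le C_Ke^{-\lambda t}\E_ke^{\lambda\tau}\le C_Ke^{k-\lambda t}$.
\end{proof}

Let $W(y)$ be the Wasserstein distance between the empirical law of the heights and $\nu$:
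\[
W(y)=\sum_{l\ge1}\Big|\frac1n\#\{j:y_j\ge l\}-\nu([l,\infty))\Big| .
\]
This function is bounded, symmetric and $\frac1n$-Lipschitz for $\|\cdot\|_1$. By the equivalence of ensembles \cite[Appendix 2]{KL}, any fixed number of coordinates under $\pi$ converge in law to independent samples from $\nu$. Since $m/n\to\rho$, it follows that $\pi(W)\to0$.

\begin{lemma}[Propagation of chaos]\label{lm:chaos}
Fix $s>0$ and suppose that $W(y)\to0$. The trajectories on $[0,s]$ of any fixed number of sites, with fixed initial heights, converge in total variation to independent copies of $Z$. Moreover, $\bar w(u,t):=\frac1n\sum_jw_j(u,t)$ converges in probability to $S(t-u)$, uniformly in $u\le t\le s$.
\end{lemma}
\begin{proof}
The function $P_uW$ is symmetric and $\frac1n$-Lipschitz. Sorting coordinates therefore gives $|P_uW(y)-P_uW(y')|\le W(y)+W(y')$. Integrating over a stationary $y'$, we get $\sup_u\E_yW(Y(u))\to0$. So for each $K$, the contribution to $\zeta(u)$ of the sites of height at most $K$ tends to $\nu(r\one_{[0,K]})$ in $L^1$.

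For the other sites, we use $\cL\Psi_K(y)\le\zeta m/K-\sum_jr(y_j)\one_{y_j>K}$, which gives
\[
\E_y\int_0^s\frac1n\sum_jr(Y_j(u))\one_{Y_j(u)>K}\,du\le\frac{\Psi_K(y)}n+\frac{C(1+s)}K .
\]
The right-hand side vanishes as $n\to\infty$ and then $K\to\infty$. Since $\nu(r)=z$, we obtain $\E_y\int_0^s|\zeta-z|\to0$.

Now couple the chosen sites with independent copies $Z_j$ of $Z$. Until they disagree, the transition rates differ in total by at most $C|\zeta-z|+\frac Cn\sum_jr(Z_j)$. The integral of this quantity tends to $0$ in probability, which proves the first claim. Applying it to one and to two sites gives the convergence of $\bar w(u,t)$ in $L^2$. Uniformity follows because $\bar w$ is monotone in each variable and $S$ is continuous.
\end{proof}

\begin{lemma}[Contraction over a bounded time]\label{lm:block}
For each $\gamma\in(0,\lambda)$ there is $C$ with the following property. For every fixed $s$, if $W(y)\to0$, then uniformly over balanced $\sigma$,
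\[
\E_y\|\sigma_s\|_1\le\big(Ce^{-\gamma s}+o(1)\big)V(y,\sigma).
\]
\end{lemma}
\begin{proof}
By \eqref{eq:pairs}, we may take $\sigma=\delta_i-\delta_j$. The claim is trivial if $y_i\vee y_j\to\infty$. Passing to a subsequence, we may thus assume that $y_i$ and $y_j$ are fixed. We work on $\cJ_s$, where $\int_0^s|b|\le C(1+s)$. Below, $o(1)$ denotes bounded random terms that tend to $0$ in probability, uniformly on $[0,s]$.

Let $\varphi(t)=w_i(0,t)-w_j(0,t)$. Summing \eqref{eq:duhamel} over all sites gives $\varphi(t)+\int_0^t\bar w(u,t)b(u)\,du=0$. By Lemma \ref{lm:chaos}, $S*b=-\varphi+o(1)$, where $*$ is convolution on $\mathbb R_+$. Put $B(t)=\int_0^tb$ and $p=-S'$, which is a probability density. An integration by parts turns the last relation into the renewal equation
\[
B=p*B-\varphi+o(1).
\]
Let $b^0$ be the locally integrable solution of $b^0=p*b^0-\varphi'$, and let $B^0(t)=\int_0^tb^0$. Then $B^0=p*B^0-\varphi$, or equivalently $S*b^0=-\varphi$. The renewal measure of $p$ is locally finite. Hence $\int_0^s|b^0|$ is bounded, and $B-B^0=o(1)$.

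Combining the two equations satisfied by $b^0$, we get
\[
b^0=H*b^0-\varphi'-\lambda\varphi,\qquad H:=p-\lambda S .
\]
By Lemma \ref{lm:onesite}, $H\ge0$, and
\[
\int_0^\infty e^{\gamma t}H(t)\,dt=1-(\lambda-\gamma)\int_0^\infty e^{\gamma t}S(t)\,dt<1 .
\]
Therefore, with constants that do not depend on $s$,
\[
\int_0^se^{\gamma t}|b^0|\,dt\le C\int_0^se^{\gamma t}\big(|\varphi'|+|\varphi|\big)\,dt\le C+C\int_0^se^{\gamma t}\big(w_i(0,t)+w_j(0,t)\big)\,dt .
\]
The last step is an integration by parts, using that $w_i(0,\cdot)$ and $w_j(0,\cdot)$ are non-increasing. By Lemmas \ref{lm:chaos} and \ref{lm:onesite}, the right-hand side has expectation at most $C(e^{y_i}+e^{y_j})+o(1)$.

Finally, each function $u\mapsto w_l(u,s)$ is monotone with values in $[0,1]$. So replacing $b$ by $b^0$ changes the integral in \eqref{eq:duhamel} by at most $2\sup|B-B^0|$. It follows that
\[
\|\sigma_s\|_1\le w_i(0,s)+w_j(0,s)+\int_0^sS(s-u)|b^0(u)|\,du+o(1).
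\]
We bound $S(s-u)$ by $e^{-\gamma(s-u)}$ and take expectations.
\end{proof}

\begin{proof}[Proof of the second assertion of Proposition \ref{pr:contraction}]
By the first assertion, applied along a path, $\E_yW(Y(k))\le o(1)+n^{o(1)}e^{-\gamma_0k}$. Increase $k_0$, keeping $k_0=o(\log n)$, so that this bound tends to $0$ for $k\ge k_0$. By Lemma \ref{lm:conc}(i), there is $\eps_n\to0$ such that w.o.p.\ $W(Y(k))\le\eps_n$ for all integers $k_0\le k=O(\log n)$. We add the condition $W\le\eps_n$ to the definition of a good configuration.

Fix $\gamma\in(0,\lambda)$. Lemma \ref{lm:block} gives $\alpha_{k+l}\le(Ce^{-\gamma l}+o(1))v_k$ for each fixed $l$. By \eqref{eq:drift} with $A=\lambda+1$, for each fixed integer $s$,
\[
v_{k+s}\le e^{-As}v_k+C_A\sum_{l<s}e^{-A(s-1-l)}\alpha_{k+l}\le\big(Ce^{-\gamma s}+o(1)\big)v_k ,
\]
with $C$ independent of $s$. Taking $\gamma$ close to $\lambda$ and then $s$ large, we see that $v_k$ decays at any given rate smaller than $\lambda$. Since $t=O(\log n)$, this is the claim.
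\end{proof}

\subsection{Relaxation of a single site}
Fix a site $i$, and set $\|\xi\|_{(i)}=|\xi_i|+\frac1n\|\xi\|_1$ for $\xi\in\mathbb R^n$. Recall that a bounded Lipschitz function on a subset of a metric space extends to the whole space with the same bound and the same Lipschitz constant.

\begin{lemma}[Local observables]\label{lm:local}
Let $f$ be $1$-Lipschitz for $\|\cdot\|_{(i)}$. Then $P_1f$ is $C$-Lipschitz. For integers $u\le\lambda^{-1}\log n$, the function $P_uf$ is $n^{o(1)}e^{-\lambda u}$-Lipschitz on low configurations.
\end{lemma}
\begin{proof}
The norm is additive along a path, so we consider a single step $\sigma=\delta_k-\delta_l$. Extend $f$ to $\Z^n$, so that $|f(y+\delta_j)-f(y)|\le\|\delta_j\|_{(i)}$. By \eqref{eq:tagged}, the increment of $P_uf$ is at most $\E_y\|\sigma_u\|_{(i)}$. On $\cJ_u$, \eqref{eq:duhamel} and Lemma \ref{lm:tagged}(ii) give
\[
|\sigma_u(i)|\le w_i(0,u)|\sigma(i)|+\frac Cn\sum_{v=0}^{u-1}\|\sigma_v\|_1\,w_i(v+1,u).
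\]
The first claim follows. For the second, use Proposition \ref{pr:contraction}, \eqref{eq:survival}, and the Markov property at time $v+1$, when $Y$ is low w.o.p.
\end{proof}

We now allow high sites. Write $u_0=T(x)-\frac{\log n}{2\lambda}\ge0$.

\begin{proposition}[Relaxation of a site]\label{pr:site}
Assume the hypotheses of Theorem \ref{th:time} and $R(\|x\|_\infty)=O(\log n)$. Let $f$ be $1$-Lipschitz for $\|\cdot\|_{(i)}$, with $|f|\le C$. Let $a\le t=O(\log n)$ be integers with $a\ge\max\{u_0,R(x_i)+h\}$ and $t-a\le\lambda^{-1}\log n$. Then w.o.p.
\[
\big|\E_x[f(X(t))\mid\cF_a]-\pi(f)\big|\le n^{o(1)}e^{-\lambda(t-a)} .
\]
\end{proposition}
\begin{proof}
Let $M(u)=\Psi_h(X(u))$ be the number of particles above height $h$. We first show that w.o.p.
\begin{equation}\label{eq:mass}
M(u)\le n^{1+o(1)}e^{-\lambda(u-u_0)}\qquad\text{for all }u\le t .
\end{equation}
By Cauchy--Schwarz, $\sum_j(x_j+e^{\lambda R(x_j)})\le m+\sqrt n\,e^{\lambda T(x)}\le Cne^{\lambda u_0}$. So it suffices to check that
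\[
X_j(u)>h\quad\Longrightarrow\quad X_j(u)e^{\lambda u}\le n^{o(1)}\big(x_j+e^{\lambda R(x_j)}\big).
\]
If $\|x\|_\infty=n^{o(1)}$, this follows from $X_j(u)\le x_j+h$ and \eqref{eq:descent}. This covers the case $\beta=\infty$, because $R(\|x\|_\infty)=O(\log n)$. If $\beta<\infty$, then $R(k)=\beta\log k+o(\log n)$ uniformly in $1\le k\le m$. Put $\ell=\log X_j(u)$, so that $0\le\ell\le\log x_j+o(\log n)$. By \eqref{eq:descent},
\[
\ell+\lambda u\le\ell+\lambda\beta(\log x_j-\ell)+o(\log n)\le\max\{1,\lambda\beta\}\log x_j+o(\log n).
\]
This proves \eqref{eq:mass}.

Let $F_t=f$. For integers $a\le u<t$, let $F_u$ extend the restriction of $P_{t-u}f$ to $\{\|\cdot\|_\infty\le2h\}$, with Lipschitz constant $n^{o(1)}e^{-\lambda(t-u)}$ as in Lemma \ref{lm:local}. Given a configuration $\xi$ with $\xi_i\le h$, move its particles above height $h$ to sites other than $i$, so as to obtain $\hat\xi$ with $\|\hat\xi\|_\infty\le h$. Then $\|\xi-\hat\xi\|_{(i)}=2\Psi_h(\xi)/n$. Moreover, $P_1F_{u+1}(\hat\xi)-F_u(\hat\xi)$ is negligible, by Lemma \ref{lm:dissolution}. Hence, up to a negligible term,
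\[
|P_1F_{u+1}(\xi)-F_u(\xi)|\le n^{o(1)}e^{-\lambda(t-u)}\,\Psi_h(\xi)/n .
\]
By \eqref{eq:descent}, w.o.p.\ $X_i\le h$ on $[a,t]$. We take $\xi=X(u)$, sum over $u$, and use \eqref{eq:mass} together with $u_0\le a$. This shows that w.o.p.
\[
\big|\E_x[f(X(t))\mid\cF_a]-F_a(X(a))\big|\le n^{o(1)}e^{-\lambda(t-a)} .
\]
Finally, $\pi(F_a)-\pi(f)$ is negligible, and $|F_a(X(a))-\pi(F_a)|\le n^{o(1)}e^{-\lambda(t-a)}(h+C)$ when $X_i(a)\le h$.
\end{proof}

\section{Lower bound on the mixing time}
Since $\pi$ is carried by low configurations w.o.p., \eqref{eq:slow} gives a first lower bound. Lemma \ref{lm:dissolution} and \eqref{eq:crude} give a first upper bound. Together,
\begin{equation}\label{eq:rough}
(1-o(1))R(\|x\|_\infty)-o(\log m)\le\tmix(x;\eps)\le(1+o(1))R(\|x\|_\infty)+C\log m .
\end{equation}
This proves \eqref{eq:window} and Theorem \ref{th:time} when $R(\|x\|_\infty)\gg\log m$. Passing to subsequences, we may assume in the rest of their proofs that
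\[
R(\|x\|_\infty)=O(\log m).
\]

\subsection{Ordered pairs of sites}
Suppose that $x_i<x_j$. We \emph{kill} the process when $X_i\ge X_j$, and also at rate $r(X_j)/n$ while $X_j=X_i+1$.

\begin{lemma}[Reflection]\label{lm:reflection}
The function $\psi_t(x)=\Pp_x(X_i(t)=0)-\Pp_x(X_j(t)=0)$ satisfies
\[
\psi_t(x)=\Pp_x\big(\text{not killed by time }t,\ X_i(t)=0\big).
\]
\end{lemma}
\begin{proof}
The function $\psi_t$ changes sign when coordinates $i$ and $j$ are exchanged, so it vanishes where they are equal. The only transition from $\{x_i<x_j\}$ to $\{x_i>x_j\}$ is a jump from $j$ to $i$ when $x_j=x_i+1$. It has rate $r(x_j)/n$ and exchanges the two coordinates. So on $\{x_i<x_j\}$, the equation $\partial_t\psi_t=\cL\psi_t$ is the backward equation of the killed process.
\end{proof}

Suppose that we have $N=O(m)$ disjoint pairs $(i,j)$, each with $\psi_t(x)\ge q$. Consider the sum over these pairs of $\one_{x_i=0}-\one_{x_j=0}$. Its mean is at least $Nq$ under $P_x^t$, and is $0$ under $\pi$. Its variance is at most $m^{o(1)}N$ under both. By Chebyshev's inequality, for fixed $\delta>0$,
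\begin{equation}\label{eq:test}
q\sqrt N\ge m^\delta\quad\Longrightarrow\quad\dtv(P_x^t,\pi)\to1 .
\end{equation}

For a first application, let $x^\circ$ consist of $\lfloor m/K_0\rfloor$ sites of height $K_0$ and at most one other occupied site. Pair each occupied site $j$ with an empty site $i$. Forbid the jumps to $\{i,j\}$ and the departures from $j$ at height $1$. Lemmas \ref{lm:force} and \ref{lm:reflection} give $\psi_t(x^\circ)\ge e^{-C(1+t)}$. By \eqref{eq:test},
\begin{equation}\label{eq:log}
\tmix(\eps)\ge\tmix(x^\circ;\eps)\ge c\log m .
\end{equation}

\subsection{Proof of the lower bound in Theorem \ref{th:time}}
We may assume that $T^-=T^-(x)>0$.

\emph{Choice of the pairs.} We claim that there are $a\ge0$ and $N$ disjoint pairs $(i,j)$ with
\[
x_i\le4\bar\rho,\qquad x_i<x_j,\qquad a\le R(x_j)\le a+C,\qquad N\ge n^{-o(1)}e^{2\lambda(T^--a)} .
\]
Suppose first that the sites above the median carry at least half of the sum defining $T^-$. Among the $O(\log n)$ possible values of $\lfloor R(x_j)\rfloor$ for these sites, let $a$ be the one that contributes most. Pair the corresponding sites with sites of height at most $k_*$. Otherwise, take $a=0$. At least $n/4$ sites have height in $[k_*,4\bar\rho]$, and we pair at least half of the sites below the median with them. In both cases the claim holds. Since $N\le n$, \eqref{eq:TT} gives $a\ge u_0-o(\log n)$.

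Fix a pair and a small $\delta>0$. We bound $\psi_t(x)$ from below in three stages.

\emph{Stage 1.} Let $t_1=\lfloor(a-\delta\log n)_+\rfloor$. There is a constant $K$ such that, with probability at least $1/2$, the process is alive at time $t_1$ and
\[
X_i(t_1)\le K,\qquad R(X_j(t_1))\le2\delta\log n .
\]
This is clear if $t_1=0$. Otherwise, by Lemma \ref{lm:dissolution} and \eqref{eq:slow}, $X_i+1<\log m<X_j$ on $[0,t_1]$ with probability $1-o(1)$. The two bounds then follow from Lemma \ref{lm:moments} and \eqref{eq:descent}.

\emph{Stage 2.} Let $t_2=t_1+\lceil10\delta\log n\rceil$. During $[t_1,t_2]$, forbid the jumps to $\{i,j\}$, and the departures from $j$ while $X_j=X_i+1$. Their total rate is at most $2\zeta+r(K+1)$. In the modified chain, $(X_i,X_j)$ is absorbed at $(0,1)$ after a time of mean at most $(1+o(1))(R(K)+2\delta\log n)$. So it is absorbed by time $t_2$ with probability at least $1/2$. The killing rate is meanwhile at most $r(K+1)/n$. By Lemma \ref{lm:force}, with probability at least $n^{-C\delta}$, the process is alive at time $t_2$ with $(X_i,X_j)=(0,1)$.

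\emph{Stage 3.} We have $t_2\ge u_0+\delta\log n$. Apply Proposition \ref{pr:site} to $f=W$, over the interval of length $\lfloor\frac\delta2\log n\rfloor$ ending at time $k$, and then Lemma \ref{lm:conc}(i). This shows that w.o.p.\ $W(X(k))=o(1)$ for all integers $t_2\le k=O(\log n)$.

Let $Q_s=e^{s\cQ}$. By the Karlin--McGregor formula \cite{KM}, two independent copies of $Z$ go from $(0,1)$ to $(0,1)$ in time $s$ without meeting with probability
\[
Q_s(0,0)Q_s(1,1)-Q_s(0,1)Q_s(1,0)
=\nu(0)\nu(1)\sum_{l<l'}e^{-(\lambda_l+\lambda_{l'})s}\big(f_l(0)f_{l'}(1)-f_l(1)f_{l'}(0)\big)^2 .
\]
We have $f_1(0)\ne f_1(1)$, since otherwise the eigenvalue equation would force $f_1=0$. The term $(l,l')=(0,1)$ is therefore $ce^{-\lambda s}$ with $c>0$. Fix an integer $s$ for which this exceeds $2e^{-(\lambda+\delta)s}$.

Let $q_k$ be the probability that the process is alive at time $t_2+ks$ with $(X_i,X_j)=(0,1)$. By Lemma \ref{lm:chaos}, $q_{k+1}\ge e^{-(\lambda+\delta)s}q_k$, up to a negligible term. Since $T^--a\le C\log n$, we obtain
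\[
\psi_t(x)\ge n^{-C\delta}e^{-\lambda(t-a)}\qquad\text{for }t\in t_2+s\Z_+,\ t\le T^- .
\]

\emph{Conclusion.} For these $t$, we have $\psi_t(x)\sqrt N\ge n^{-C\delta}e^{\lambda(T^--t)}$. Let $C'$ be a large constant. If $t_2\le T^--C'\delta\log n$, then \eqref{eq:test} gives $\tmix(x;\eps)\ge T^--C'\delta\log n-s$. Otherwise, $T^-\le R(\|x\|_\infty)+C\delta\log n$, and we use \eqref{eq:rough}. As $\delta$ is arbitrary, the proof is complete.\qed

\section{Upper bound on the mixing time}
For $G:\Omega_m\to\mathbb R$ and $y\in\Omega_{m-1}$, let $DG(y)$ be the balanced vector with coordinates
\[
D_iG(y)=G(y+\delta_i)-\frac1n\sum_jG(y+\delta_j).
\]
In this section $g$ denotes a function from $\Omega_m$ to $[0,1]$, and all bounds are uniform in $g$. We will prove the following two statements, for any small fixed $\delta>0$.

\begin{proposition}[Smoothed observables are concentrated]\label{pr:variance}
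Let $s=3\delta\log m$ and $R(\|x\|_\infty)+\delta\log m\le t=O(\log m)$. Then $\Var_xP_sg(X(t))\to0$.
\end{proposition}

\begin{proposition}[Symmetric observables]\label{pr:symmetric}
Assume \eqref{eq:positive}, and let $s=3\delta\log m$. Suppose that $g$ is invariant under the permutations of $\Lambda\subset[n]$. Then for $y$ low and $i\in\Lambda$,
\[
|D_iP_sg(y)|\le n^{-c\delta}|\Lambda|^{-1/2}.
\]
\end{proposition}

We first deduce the main results from them.

\begin{proof}[Proof of Theorem \ref{th:cutoff}]
Let $t=\max\{\tmix(x;1-\eps),R(\|x\|_\infty)\}+\delta\log m$, which is $O(\log m)$ by \eqref{eq:rough}. Let $s=3\delta\log m$ and $G=P_sg$. By Proposition \ref{pr:variance}, the variance of $G$ under $P_x^t$ tends to $0$. So does its variance under $\pi$: apply the proposition to a low state at time $C\log m$, and use \eqref{eq:crude}.

As in \cite{PS}, we compare the two laws through their overlap $\mu=P_x^t\wedge\pi$, which has mass at least $\eps$. The triangle inequality in $L^2(\mu)$ gives
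\[
\sqrt\eps\,\big|P_{t+s}g(x)-\pi(g)\big|\le\sqrt{\Var_xG(X(t))}+\sqrt{\Var_\pi G}\to0 .
\]
Thus $\tmix(x;\eps)\le t+s$, which is at most $\tmix(x;1-\eps)+5\delta\log m$ by \eqref{eq:rough}. This proves \eqref{eq:window}. The order of $\tmix(\eps)$ is given by \eqref{eq:rough} and \eqref{eq:log}. Applying \eqref{eq:window} to a worst initial state then gives cutoff.
\end{proof}

\begin{proof}[Proof of the upper bound in Theorem \ref{th:time}]
We reduce the problem to the empirical laws of a few exchangeable groups of sites, as is done for the Curie--Weiss model in \cite{LLP}. Here the groups are formed along the way. Write $T=T(x)$, and set
\[
a_i=\lceil\max\{u_0,R(x_i)\}+h\rceil,\qquad t=\lceil T+h\rceil\ge\max_ia_i .
\]
Give site $i$ the \emph{label} $(a_i,X_i(a_i))$, and call \emph{cells} the classes of sites with the same label. By \eqref{eq:descent}, w.o.p.\ $X_i(a_i)\le h$ and $X_i(t)\le h$ for all $i$, and then there are $O(\log^2n)$ cells. By the definitions of $T$ and $u_0$, a cell $\Lambda$ labelled at time $a$ satisfies
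\begin{equation}\label{eq:cell}
|\Lambda|\le n^{o(1)}e^{2\lambda(T-a)} .
\end{equation}

Given all the labels, the law of $X(t)$ is invariant under permutations within cells. Indeed, a cell $\Lambda$ labelled at time $a$ is determined by $\cF_a$, as are all labels given up to that time. Since $X(a)$ is constant on $\Lambda$, permuting $\Lambda$ preserves the law of the future. It does not affect the later labels, which concern other sites.

Let $X'\sim\pi$ be independent of $X$, and let $\bar g$ be the average of $g$ over all permutations within cells. With $s=3\delta\log m$, we obtain
\begin{equation}\label{eq:symmetrize}
P_{t+s}g(x)-\pi(g)=\E\big[P_s\bar g(X(t))-P_s\bar g(X')\big].
\end{equation}

Fix $l\le h$ and a cell $\Lambda$ labelled at time $a$. Given $\cF_a$, the count $\#\{i\in\Lambda:X_i(t)\ge l\}$ has variance at most $n^{o(1)}|\Lambda|$, by Lemma \ref{lm:conc}(ii). By Proposition \ref{pr:site} and \eqref{eq:cell}, its conditional mean differs w.o.p.\ from $|\Lambda|\,\pi(x_1\ge l)$ by at most
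\[
n^{o(1)}|\Lambda|e^{-\lambda(t-a)}\le n^{o(1)}|\Lambda|^{1/2}.
\]
The same count for $X'$ has mean $|\Lambda|\,\pi(x_1\ge l)$ and variance at most $n^{o(1)}|\Lambda|$. We apply Chebyshev's inequality and a union bound over the $O(\log^3n)$ choices of the label and of $l$. With probability $1-o(1)$, after sorting both configurations within each cell,
\[
\sum_{i\in\Lambda}|X_i(t)-X'_i|\le n^{o(1)}|\Lambda|^{1/2}\qquad\text{for every cell }\Lambda .
\]
Sorting does not change $P_s\bar g$. Summing Proposition \ref{pr:symmetric} along a path, we find on this event that $|P_s\bar g(X(t))-P_s\bar g(X')|\le n^{-c\delta+o(1)}$. So \eqref{eq:symmetrize} tends to $0$, and $\tmix(x;\eps)\le T+4\delta\log n$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{co:location}]
For the lower bound, apply Theorem \ref{th:time} to $m\delta_1$ and to $x^\circ$. For the upper bound, if $\beta=\infty$, then $T(x)\le R(m)+\frac{\log n}{2\lambda}\sim R(m)$. If $\beta<\infty$, then $R(m)=(\beta+o(1))\log n$. Since $\sum_ix_i=O(n)$,
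\[
\sum_ie^{2\lambda R(x_i)}\le n^{o(1)}\sum_i(1+x_i)^{2\lambda\beta}\le n^{\max\{1,2\lambda\beta\}+o(1)} .\qedhere
\]
\end{proof}

\subsection{An \texorpdfstring{$\ell^2$}{l2} gradient estimate}
Expanding the square in the definition of $\Gamma$ gives
\begin{equation}\label{eq:gamma}
\Gamma G(x)=\sum_ir(x_i)\Big(D_iG(x-\delta_i)^2+\frac1n\|DG(x-\delta_i)\|_2^2\Big).
\end{equation}
For balanced $\sigma$, \eqref{eq:tagged} reads $\langle\sigma,DP_tG(y)\rangle=\E_y\langle\sigma_t,DG(Y(t))\rangle$. By duality and Lemma \ref{lm:tagged}(i),
\begin{equation}\label{eq:l2}
\|DP_tG(y)\|_2\le\sup_{\sigma}\E_y\big[\|\sigma_t\|_2\,\|DG(Y(t))\|_2\big]\le\E_y\|DG(Y(t))\|_2 ,
\end{equation}
where the supremum is over balanced $\sigma$ with $\|\sigma\|_2=1$.

We also need a bound on a single coordinate. Take $\sigma=\delta_i-\frac1n\one$, and apply optional stopping to the martingale $\langle\sigma_u,DP_{t-u}g(Y(u))\rangle$. By Lemma \ref{lm:tagged}(ii), for any stopping time $\tau\le t=O(\log m)$, and up to a negligible term,
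\begin{equation}\label{eq:coordinate}
|D_iP_tg(y)|\le\E_y\big[w_i(0,\tau)\,|D_iP_{t-\tau}g(Y(\tau))|\big]+\frac{m^{o(1)}}{\sqrt n}\,\E_y\|DP_{t-\tau}g(Y(\tau))\|_2 .
\end{equation}

\begin{lemma}[Regularization]\label{lm:regular}
If $\Phi(y)\le Lm$, then $\|DP_1g(y)\|_2^2\le Cn/m$.
\end{lemma}
\begin{proof}
Let $\cN_u=\|DP_{1-u}g\|_2^2\le n$. Fix $x\in\Omega_m$ and $v\le1/2$. We have $\Var_xg(X(1-v))\le1$. By \eqref{eq:ito}, \eqref{eq:gamma} and Lemma \ref{lm:tagged}(iii), it follows that
\begin{equation}\label{eq:averaged}
\frac1n\sum_ir(x_i)\,\E_{x-\delta_i}\Big[w_i(0,1-v)\int_{1/2}^1\cN_u(Y(u-v))\,du\Big]\le1 .
\end{equation}
Now start $Y$ from $y$. Let $\omega=\sum w_i(v,1)$, where the sum runs over the jumps of $Y$ at times $v\le1/2$, and $i$ is the site of departure. A jump from $i$ to $j$ at time $v$ leads to $x-\delta_i$, where $x=Y(v-)+\delta_j$, and its rate is at most $r(x_i)/n$. We use the compensation formula, and apply \eqref{eq:averaged} for each $j$ and $v$. This gives
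\[
\E_y\Big[\omega\int_{1/2}^1\cN_u(Y(u))\,du\Big]\le\frac n2 .
\]

We claim that $\omega\ge cm$ w.o.p. Since $\Phi(y)\le Lm$, there is a constant $K$ such that at least half of the particles lie on sites of height at most $K$. So at least $cm$ sites have height in $[1,K]$. Each of them emits a particle no later than the first ring of its own independent Poisson clock of rate $r(1)$. Hence w.o.p.\ at least $c_1m$ of them do so before time $1/2$, for some constant $c_1>0$. By Lemma \ref{lm:jumps}, $J(1)\le C_2m$ w.o.p., and then at most $c_1m/2$ sites receive more than $2C_2/c_1$ particles. Each of the remaining emitting sites keeps a bounded height on $[0,1]$, and so contributes at least a constant to $\omega$. This proves the claim.

Finally, \eqref{eq:l2} gives $\cN_0(y)\le2\,\E_y\int_{1/2}^1\cN_u(Y(u))\,du$. We split according to whether $\omega\ge cm$, and obtain $\cN_0(y)\le\frac n{cm}+n\,\Pp_y(\omega<cm)$.
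\end{proof}

\begin{lemma}[Decay of the gradient]\label{lm:gradient}
If $y$ is low and $s\ge\delta\log m$, then $\|DP_sg(y)\|_2^2\le\frac nm\,m^{-c\delta}$.
\end{lemma}
\begin{proof}
Let $u=\lfloor\frac\delta3\log m\rfloor$, and let $\sigma$ be balanced with $\|\sigma\|_2=1$. On $\cJ_{2u}$, Lemma \ref{lm:tagged}(ii), applied from time $u$, gives
\[
\|\sigma_{2u}\|_2\le\Big(\sum_jw_j(u,2u)\,\sigma_u(j)^2\Big)^{1/2}+\frac{C(1+u)}{\sqrt n}\|\sigma_u\|_1 .
\]
For the first term, we condition on $\cF_u$, and use \eqref{eq:survival} and $\|\sigma_u\|_2\le1$. For the second, we use Proposition \ref{pr:contraction} and $\|\sigma\|_1\le\sqrt n$. We obtain $\E_y\|\sigma_{2u}\|_2\le m^{-c\delta}$.

By \eqref{eq:good} and Lemma \ref{lm:regular}, w.o.p.\ $\|DP_{s-2u}g(Y(2u))\|_2^2\le Cn/m$. This quantity is always at most $n$. We conclude with the first inequality in \eqref{eq:l2}, at time $2u$.
\end{proof}

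\subsection{Proofs of the two propositions}
\begin{proof}[Proof of Proposition \ref{pr:variance}]
Let $G_u=P_{t+s-u}g$. By \eqref{eq:ito}, the variance equals $\int_0^t\E_x\Gamma G_u(X(u))\,du$, and
\begin{equation}\label{eq:budget}
\int_0^{t+s}\E_x\Gamma G_v(X(v))\,dv\le1 .
\end{equation}
By \eqref{eq:descent}, the martingale $\Pp_x(\|X(t)\|_\infty>h\mid\cF_u)$ has negligible mean. By Doob's inequality, it is negligible for all $u\le t$ on an event $E$ of overwhelming probability.

Work on $E$. Fix $u\le t$, $v\in[t+\frac s3,t+\frac{2s}3]$, and a site $i$ occupied at time $u$. Let $y=X(u)-\delta_i$. The process started from $y$ can be coupled to lie below the one started from $X(u)$. So it is low w.o.p.\ at time $t-u$, and hence also at time $v-u$. By \eqref{eq:survival}, \eqref{eq:l2} and Lemma \ref{lm:gradient},
\[
\E_yw_i(0,v-u)\le m^{-c\delta},\qquad
\|DG_u(y)\|_2^2\le\E_y\|DG_v(Y(v-u))\|_2^2\le\frac nm\,m^{-c\delta}.
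\]
Now \eqref{eq:coordinate} with $\tau=v-u$ and Cauchy--Schwarz give
\[
D_iG_u(y)^2\le m^{-c\delta}\Big(\E_y\big[w_i(0,v-u)\,D_iG_v(Y(v-u))^2\big]+\frac1m\Big).
\]
We multiply by $r(X_i(u))$ and sum over $i$. By \eqref{eq:gamma} and Lemma \ref{lm:tagged}(iii), on $E$,
\[
\Gamma G_u(X(u))\le m^{-c\delta}\Big(P_{v-u}\Gamma G_v(X(u))+\frac nm\,\zeta(u)\Big).
\]
Outside $E$ we use $\Gamma G_u(X(u))\le n\zeta(u)$. This contributes a negligible amount, by Lemma \ref{lm:jumps} and Cauchy--Schwarz. We take expectations, integrate over $u$, and average over $v$. By \eqref{eq:budget} and Lemma \ref{lm:jumps}, the variance is at most $Cm^{-c\delta}(t/s+1+t)$, which tends to $0$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{pr:symmetric}]
Let $\tau$ be the first integer $k\in[\frac s3,\frac{2s}3]$ with $Y_i(k)\le K$, and let $\tau=\frac{2s}3$ if there is none. Fix $A$. For $K$ large, Lemma \ref{lm:moments} gives $\E[e^{Y_i(k+1)}\mid\cF_k]\le e^{Y_i(k)-A}$ whenever $Y_i(k)>K$. So the probability that there is no such integer is at most $n^{o(1)}e^{-As/3}$. We fix $A$ and $K$ so that this is at most $1/n$.

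Fix an integer $k\in[\frac s3,\frac{2s}3]$ and $l\le K$. By Lemma \ref{lm:local} and the equivalence of ensembles, $\Pp_y(Y_j(k)=l)\to\nu(l)$ uniformly in $j$ and $k$. By Lemma \ref{lm:conc}(ii) and a union bound, outside an event of probability $n^{o(1)}/|\Lambda|$,
\[
\#\{j\in\Lambda:Y_j(k)=l\}\ge\tfrac12\nu(l)|\Lambda|\qquad\text{for all such }k\text{ and }l .
\]

By Lemma \ref{lm:gradient}, w.o.p.\ $\|DP_{s-\tau}g(Y(\tau))\|_2\le n^{-c\delta}$. By symmetry, the coordinate $D_jP_{s-\tau}g(Y(\tau))$ is the same for all $j\in\Lambda$ with $Y_j(\tau)=Y_i(\tau)$. Outside the exceptional events, these sites make up a fraction of $\Lambda$ that is bounded away from $0$. Therefore
\[
\E_y|D_iP_{s-\tau}g(Y(\tau))|\le n^{-c\delta+o(1)}\big(|\Lambda|^{-1/2}+|\Lambda|^{-1}+n^{-1}\big).
\]
We insert these bounds into \eqref{eq:coordinate} and use $|\Lambda|\le n$.
\end{proof}

\section{The Poincar\'e constant}
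\begin{proof}[Proof of Theorem \ref{th:gap}]
\emph{Upper bound.} By \eqref{eq:gamma} and \eqref{eq:sizebias}, the Dirichlet form of $\cL$ is
\[
\tfrac12\pi(\Gamma G)=z_n\,\pi_{m-1}\big(\|DG\|_2^2\big).
\]
Moreover, $z_n=r(1)\,\pi_m(x_1=1)/\pi_{m-1}(y_1=0)\to z$. Take $G(x)=f(x_1)-f(x_2)$, where $f(k)=f_1(k\wedge K)$. By the equivalence of ensembles, $\Var_\pi G\to2\Var_\nu f$, while the Dirichlet form is at most $2\cE_\cQ(f,f)+o(1)$. Letting $K\to\infty$ gives $\limsup\lambda_*\le\lambda$.

\emph{Lower bound.} Let $U(x)=\sum_ie^{x_i}$. Let $\varphi$ be an eigenfunction of $-\cL$ with eigenvalue $\lambda_*$, normalized so that $|\varphi|\le U$ everywhere and $\varphi(x)=U(x)$ at some state $x$. By Lemma \ref{lm:moments},
\[
e^{-\lambda_*}U(x)=P_1\varphi(x)\le e^{-\lambda-2}U(x)+Cn .
\]
Since $\lambda_*\le\lambda+1$, we get $U(x)\le Cn$, and hence $R(\|x\|_\infty)=o(\log n)$.

Let $t=A\log n$ with $A$ fixed. By \eqref{eq:descent}, the process started from $x$ is low w.o.p.\ after a time $o(\log n)$. So \eqref{eq:crude} gives $\dtv(P_x^t,\pi)\le n^{1+o(1)}e^{-\lambda t}$. For each fixed $p>1$, Lemma \ref{lm:moments} bounds the $L^p$ norm of $U$ by $Cn^2$, under both $P_x^t$ and $\pi$. Since $\pi(\varphi)=0$ and $\varphi(x)\ge1$, H\"older's inequality yields
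\[
e^{-\lambda_*t}\le P_t\varphi(x)-\pi(\varphi)\le Cn^2\,\dtv(P_x^t,\pi)^{1-1/p}\le n^{3+o(1)}e^{-\lambda(1-1/p)t}.
\]
Thus $\liminf\lambda_*\ge\lambda(1-1/p)-3/A$. We let $A$ and $p$ tend to infinity.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BD}
R.~Bubley and M.~Dyer.
Path coupling: a technique for proving rapid mixing in Markov chains.
In \emph{Proc. 38th Annual Symposium on Foundations of Computer Science}, 223--231, 1997.

\bibitem{Cap}
P.~Caputo.
Spectral gap inequalities in product spaces with conservation laws.
\emph{Adv. Stud. Pure Math.} 39:53--88, 2004.

\bibitem{HM}
M.~Hairer and J.~C. Mattingly.
Yet another look at Harris' ergodic theorem for Markov chains.
In \emph{Seminar on Stochastic Analysis, Random Fields and Applications VI}, 109--117. Birkh\"auser, 2011.

\bibitem{HKS}
J.~Hermon, G.~Kozma and J.~Salez.
Universality of cutoff for the Exclusion Process.
arXiv:2609.31187, 2026.

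\bibitem{HS20}
J.~Hermon and J.~Salez.
Cutoff for the mean-field zero-range process with bounded monotone rates.
\emph{Ann. Probab.} 48(2):742--759, 2020.

\bibitem{HS21}
J.~Hermon and J.~Salez.
Entropy dissipation estimates for inhomogeneous zero-range processes.
\emph{Ann. Appl. Probab.} 31(5):2275--2283, 2021.

\bibitem{KM}
S.~Karlin and J.~McGregor.
Coincidence probabilities.
\emph{Pacific J. Math.} 9:1141--1164, 1959.

\bibitem{KL}
C.~Kipnis and C.~Landim.
\emph{Scaling Limits of Interacting Particle Systems}.
Springer, 1999.

\bibitem{LLP}
D.~A. Levin, M.~J. Luczak and Y.~Peres.
Glauber dynamics for the mean-field Ising model: cut-off, critical power law, and metastability.
\emph{Probab. Theory Related Fields} 146:223--265, 2010.

\bibitem{MS}
M.~Merle and J.~Salez.
Cutoff for the mean-field zero-range process.
\emph{Ann. Probab.} 47(5):3170--3201, 2019.

\bibitem{PS}
F.~Pedrotti and J.~Salez.
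The local product condition implies cutoff.
arXiv:2607.05345, 2026.

\bibitem{Tran}
H.-Q. Tran.
The mean-field Zero-Range process with unbounded monotone rates: mixing time, cutoff, and Poincar\'e constant.
arXiv:2104.10478, 2021.

\bibitem{vdG}
S.~van~de Geer.
Exponential inequalities for martingales, with application to maximum likelihood estimation for counting processes.
\emph{Ann. Statist.} 23(5):1779--1801, 1995.

\end{thebibliography}

\end{document}
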